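\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\title[The Veech structure theorem without metrizability]{Point-distal extensions and the Veech structure theorem without metrizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the structure theorem of W.~A.~Veech and R.~Ellis, a point-distal extension of compact metric minimal flows becomes, after an almost one-to-one modification, a tower of isometric and almost one-to-one extensions. The nonmetric form of this statement says that every point-distal extension of minimal flows is HPI. It is known for distal extensions and for extensions of the one-point flow. We show that it is false in general. For the free group of rank $2^{\aleph_0}$ we construct an open extension $\pi:X\to Y$ of minimal flows which is weakly mixing of all orders, although one of its fibres is a Cantor set consisting of $\pi$-distal points. This extension is not even PI. The flow $Y$ is proximal, so a point-distal extension of a proximal flow need not be a PI flow. We also prove that under Veech's original hypothesis, that the distal points form a residual set, the structure theorem holds for all acting groups and all compact Hausdorff phase spaces.
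\end{abstract}

\maketitle

\section{Introduction}

The structure theory of minimal flows describes a flow, or an extension of flows, by a transfinite tower of simpler extensions. It began with H.~Furstenberg's theorem \cite{F} that a distal minimal metric flow is a tower of isometric extensions. W.~A.~Veech \cite{V70} considered minimal metric flows with a residual set of distal points, and obtained a similar description in which almost one-to-one extensions are also allowed. R.~Ellis \cite{E73} showed that a single distal point is enough. The resulting Veech structure theorem applies to every \emph{point-distal} extension $\pi:X\to Y$ of minimal metric flows, that is, to every extension for which some $x\in X$ is proximal to no other point of its fibre. It is used, for instance, in the study of tame flows \cite{G18}.

Much of this theory has been freed from metrizability. Almost one-to-one extensions are then replaced by highly proximal ones \cite{Sh}, \cite{AG}, and the conclusion of Veech's theorem becomes the statement that $\pi$ is an HPI extension. A weaker conclusion is that $\pi$ is a PI extension in the sense of \cite{EGS}. Furstenberg's theorem was proved for arbitrary compact Hausdorff phase spaces by Ellis \cite{E78}, and its relative version by D.~McMahon and T.-S.~Wu \cite{MW}. McMahon and L.~J.~Nachman \cite{MN} proved the nonmetric Veech theorem for point-distal flows, which is the case where $Y$ is a point. J.~van der Woude \cite{W85} characterized PI and HPI extensions intrinsically, with no countability assumption. For point-distal extensions of a general minimal flow, however, the available proofs need an additional hypothesis, such as metrizability or Ellis's quasi-separability. To our knowledge the following problem has remained open:
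\begin{center}
\emph{Is every point-distal extension of minimal flows HPI, or at least PI?}
\end{center}

We answer both questions in the negative. We also show that the theorem is true without any countability assumption if the distal points are required to form a residual set, as they were by Veech.

In Section~\ref{sec:Basics} we fix the terminology and recall some facts about extensions of minimal flows. They include I.~U.~Bronstein's obstruction to being PI (Proposition~\ref{prop:Bronstein}), of which we give a proof.

Section~\ref{sec:Words} contains the ingredients of the counterexample. Let $K$ be the Cantor group. Two points $k$ and $k+a$ are kept apart by the homeomorphisms of $K$ which commute with the translation by $a$. On the other hand, the homeomorphisms which commute with finitely many given translations are still weakly mixing of all orders (Lemma~\ref{l:Centralizer}). We build a space of words $\Omega$ in which the neighbourhoods of the empty word impose these commutation conditions, finitely many at a time, and a group $T$ which acts on $\Omega$ by changing prefixes.

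In Section~\ref{sec:Flows} we lift this action to $\Omega\times K$ by a locally constant cocycle and compactify the projection $\Omega\times K\to\Omega$. This gives an open extension of minimal flows $\pi:X\to Y$ with $Y$ proximal. In Section~\ref{sec:Failure} we prove that $\pi$ is both point-distal and weakly mixing. The main result, Theorem~\ref{t:Main}, follows: $\pi$ is not a factor of any strictly PI extension.

Section~\ref{sec:Residual} is devoted to the positive result. Theorem~\ref{t:Residual} says that an extension $\pi$ of minimal flows is HPI whenever its $\pi$-distal points form a residual set. The tower is the classical one, and the usual category argument is supplemented by a transfinite recursion.

General accounts of the structure theory can be found in the books \cite{A}, \cite{dV}, \cite{W86} and in Veech's survey \cite{V77}.

Throughout, acting groups are discrete, a flow is an action by homeomorphisms on a non-empty compact Hausdorff space, and $\cc=2^{\aleph_0}$. A set is residual if it contains a countable intersection of dense open sets. No axioms beyond ZFC are used.

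\section{Basics on extensions of minimal flows}\label{sec:Basics}

Let $T$ be a group. A $T$-flow is \emph{transitive} if for any non-empty open sets $U,V$ there is $t\in T$ with $tU\cap V\neq\varnothing$. Equivalently, it is not the union of two proper closed invariant subsets. A point is \emph{almost periodic} if its orbit closure is minimal. Two points are \emph{proximal} if the orbit closure of the pair meets the diagonal.

An \emph{extension} $\pi:X\to Y$ is a continuous equivariant surjection of flows. We write
\[
R^n_\pi=\{(x_1,\dots,x_n)\in X^n:\pi(x_1)=\dots=\pi(x_n)\},\qquad R_\pi=R^2_\pi .
\]

\begin{definition}
An extension $\pi:X\to Y$ is called
\begin{enumerate}[(i)]
\item \textbf{proximal} if every pair in $R_\pi$ is proximal;
\item \textbf{highly proximal} if $X$ is minimal and every non-empty open subset of $X$ contains a fibre of $\pi$;
\item \textbf{equicontinuous} if for every entourage $\varepsilon$ of $X$ there is an entourage $\delta$ such that $t(\delta\cap R_\pi)\subseteq\varepsilon$ for all $t\in T$;
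\item \textbf{weakly mixing} if $R_\pi$ is transitive, and \textbf{weakly mixing of all orders} if every $R^n_\pi$ is transitive.
\end{enumerate}
A point $x\in X$ is \textbf{$\pi$-distal} if it is proximal to no other point of $\pi^{-1}\pi(x)$. An extension of minimal flows is \textbf{point-distal} if it has such a point.
\end{definition}

\begin{remark}\label{r:HP}
Let $\pi$ be highly proximal and let $U\subseteq X$ be open and non-empty. Then $U'=Y\setminus\pi(X\setminus U)$ is open and non-empty, and $\pi^{-1}(U')\subseteq U$. It follows that $\pi$ is proximal, that preimages of residual sets are residual, and that compositions of highly proximal extensions are highly proximal.
\end{remark}

\begin{definition}
An extension $\pi:X\to Y$ of minimal flows is \textbf{strictly PI} if there is an inverse system of minimal flows $(Y_\alpha)_{\alpha\le\eta}$, indexed by ordinals, such that
\begin{enumerate}[(i)]
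\item $Y_0=Y$, $Y_\eta=X$, and the map $Y_\eta\to Y_0$ is $\pi$;
\item each $Y_{\alpha+1}\to Y_\alpha$ is proximal or equicontinuous;
\item $Y_\alpha=\varprojlim_{\beta<\alpha}Y_\beta$ for each limit ordinal $\alpha\le\eta$.
\end{enumerate}
It is \textbf{PI} if $\pi\rho$ is strictly PI for some proximal extension of minimal flows $\rho:X'\to X$. Replacing ``proximal'' by ``highly proximal'' in both places, one obtains the \textbf{strictly HPI} and the \textbf{HPI} extensions. A minimal flow is PI if its map onto the one-point flow is PI.
\end{definition}

By Remark~\ref{r:HP}, every HPI extension is PI. We shall use two standard facts (see \cite{A} or \cite{dV}). In the first one, $\beta T$ is the Stone--\v{C}ech compactification of $T$, which acts on all $T$-flows compatibly with products and extensions.
\begin{enumerate}
\item[(F1)] Every point of a minimal flow is fixed by an idempotent $u$ belonging to a minimal left ideal of $\beta T$. For such a $u$ and any point $z$ of any flow, $uz$ is almost periodic and proximal to $z$.
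\item[(F2)] Under an extension of minimal flows, the image of a non-empty open set has non-empty interior.
\end{enumerate}

The next lemma is also well known.

\begin{lemma}\label{l:APpairs}
Let $\pi:X\to Y$ be an open point-distal extension of minimal flows. Then the almost periodic points are dense in $R_\pi$. If the $\pi$-distal points are residual in $X$, then the almost periodic points are residual in $R_\pi$.
\end{lemma}

\begin{proof}
Let $(x,x')\in R_\pi$, where $x$ is $\pi$-distal. Take $u$ as in (F1) with $ux'=x'$. Then $ux$ lies in the fibre of $x$ and is proximal to $x$, so $ux=x$. Hence $(x,x')=u(x,x')$ is almost periodic.

The first projection $R_\pi\to X$ is open, since it maps $(U\times U')\cap R_\pi$ onto $U\cap\pi^{-1}\pi(U')$. So preimages of dense sets are dense and preimages of residual sets are residual. It remains to note that the set of $\pi$-distal points is non-empty and invariant, and therefore dense.
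\end{proof}

The following is the easier half of the characterization of PI extensions due to Bronstein \cite{B} in the metric case and to van der Woude \cite{W85} in general. We include the argument for the reader's convenience.

\begin{proposition}\label{prop:Bronstein}
Let $\pi:X\to Y$ and $\rho:X'\to X$ be extensions of minimal flows such that $\pi\rho$ is strictly PI. Let $L\subseteq R_\pi$ be a transitive subflow in which the almost periodic points are dense. Then $L$ is minimal.
\end{proposition}

\begin{proof}
By compactness and Zorn's lemma, there is a closed invariant set $W\subseteq X'\times X'$ which is minimal with respect to the property $(\rho\times\rho)(W)=L$. If $W$ is the union of two closed invariant sets, then one of them maps onto $L$ and so equals $W$. Thus $W$ is transitive. Every minimal subset of $L$ is the image of a minimal subset of $W$. So the closure of the set of almost periodic points of $W$ maps onto $L$, and therefore equals $W$.

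Let $(Y_\alpha)_{\alpha\le\eta}$ be a tower for $\pi\rho$, and let $W_\alpha$ be the image of $W$ in $Y_\alpha\times Y_\alpha$. Each $W_\alpha$ is transitive and has a dense set of almost periodic points. We show by induction that it is minimal. The set $W_0$ is the diagonal of $Y\times Y$, and at a limit ordinal $W_\alpha$ is an inverse limit of minimal flows. Suppose now that $W_\alpha$ is minimal, and consider the extension $\varphi:W_{\alpha+1}\to W_\alpha$.

Assume that $Y_{\alpha+1}\to Y_\alpha$ is proximal, and let $(a,b)$ and $(a',b')$ lie in one fibre of $\varphi$. The orbit closure of $(a,b,a',b')$ contains a point $(c,d,c,d')$. Here $d$ and $d'$ have the same image in $Y_\alpha$, so they are proximal. Hence $(a,b)$ and $(a',b')$ are proximal. Any two minimal subsets of $W_{\alpha+1}$ map onto $W_\alpha$, so a point of one is proximal to a point of the other, and they coincide. Since the almost periodic points are dense, $W_{\alpha+1}$ is minimal.

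Assume that $Y_{\alpha+1}\to Y_\alpha$ is equicontinuous. Then so is $\varphi$. Let $M\subseteq W_{\alpha+1}$ be a minimal subset, let $\varepsilon$ be a closed entourage of $W_{\alpha+1}$, and take a corresponding $\delta$. Choose an open set $U$ which meets $M$ and satisfies $U\times U\subseteq\delta$. By (F2), applied to $M\to W_\alpha$, the open set
\[
O=U\cap\varphi^{-1}\bigl(\operatorname{int}\varphi(U\cap M)\bigr)
\]
is non-empty. For every $z\in O$ there is $m\in M$ with $(m,z)\in\delta\cap R_\varphi$. So the dense set $TO$ lies in the closed set $\varepsilon[M]$. As $\varepsilon$ is arbitrary, $W_{\alpha+1}=M$.

Consequently $W=W_\eta$ is minimal, and so is its image $L$.
\end{proof}

\section{The Cantor group and a space of words}\label{sec:Words}

Let $K=(\mathbb{Z}/2\mathbb{Z})^{\mathbb{N}}$ with the product topology, and let $\cA$ be the set of finite subgroups of $K$. The set $\cA$ is directed by inclusion, and its union is $K$. For $A\in\cA$ consider the group
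\[
H_A=\{g\in\operatorname{Homeo}(K): g(k+a)=g(k)+a\ \text{ for all } k\in K,\ a\in A\}.
\]
It contains all translations of $K$, so $|H_A|=\cc$. If $B\supseteq A$, then $H_B\subseteq H_A$.

\begin{lemma}\label{l:Centralizer}
Let $A\in\cA$, and let $V_1,\dots,V_n,V_1',\dots,V_n'$ be non-empty open subsets of $K$. Then there is $g\in H_A$ with $g(V_i)\cap V_i'\neq\varnothing$ for all $i$.
\end{lemma}

\begin{proof}
Non-empty open sets are infinite, so we can choose $k_i\in V_i$ and $k_i'\in V_i'$ such that these $2n$ points lie in distinct cosets of $A$. Take an open subgroup $N$ of $K$ so small that they lie in distinct cosets of $A+N$. The sets $E_i=\{k_i,k_i'\}+A+N$ are clopen, pairwise disjoint and invariant under $A$. Put $g(k)=k+k_i+k_i'$ for $k\in E_i$, and $g(k)=k$ outside $\bigcup_iE_i$. Then $g$ is an involution which belongs to $H_A$, and $g(k_i)=k_i'$.
\end{proof}

We now introduce the alphabets
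\[
\Sigma=\{(B,g):B\in\cA,\ g\in H_B\},\qquad
\Sigma_A=\{(B,g)\in\Sigma:B\supseteq A\}\quad(A\in\cA).
\]
Let $\Omega$ be the free monoid on $\Sigma$, with empty word $e$, and let $\Omega_A$ be the submonoid generated by $\Sigma_A$. Then $|\Omega|=\cc$, and
\begin{equation}\label{eq:Filter}
\Omega_{\{0\}}=\Omega,\qquad \Omega_A\cap\Omega_B=\Omega_{A+B},\qquad \bigcap_{A\in\cA}\Omega_A=\{e\}.
\end{equation}
Let $w\mapsto\theta_w$ be the monoid homomorphism $\Omega\to\operatorname{Homeo}(K)$ which sends a letter $(B,g)$ to $g$. Thus $\theta_{uv}=\theta_u\circ\theta_v$, and
\begin{equation}\label{eq:Theta}
\theta_z\in H_A\quad\text{for all } z\in\Omega_A .
\end{equation}

The topology that we put on $\Omega$ is a variant of the familiar topologies on trees of finite sequences, such as that of the Arhangel'ski\u{\i}--Franklin space \cite{AF}.

\begin{lemma}\label{l:Topology}
The sets $w\Omega_A$, where $w\in\Omega$ and $A\in\cA$, form a base of clopen sets for a Hausdorff topology on $\Omega$. For fixed $w$ they form a neighbourhood base at $w$.
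\end{lemma}

\begin{proof}
If $v\in w\Omega_A$, then $v\Omega_A\subseteq w\Omega_A$. Together with \eqref{eq:Filter}, this shows that we have a base of a topology with the stated neighbourhood bases.

Let $v\notin w\Omega_A$. If $v$ is not a prefix of $w$, then $v\Omega$ is disjoint from $w\Omega_A$. Otherwise $w=vsw'$ for a letter $s$ and a word $w'$. Choose $B\in\cA$ with $s\notin\Sigma_B$. Then $v\Omega_B$ is disjoint from $w\Omega_A$. Hence $w\Omega_A$ is closed. Finally, $\bigcap_Aw\Omega_A=\{w\}$, so the clopen sets separate points.
\end{proof}

\begin{definition}
Let $\Gamma$ be the set of permutations $t$ of $\Omega$ with the following property: for every $w\in\Omega$ there is $A\in\cA$ such that
\begin{equation}\label{eq:Prefix}
t(wz)=t(w)z\quad\text{for all } z\in\Omega_A .
\end{equation}
\end{definition}

So the elements of $\Gamma$ are locally given by a change of prefix, as in the Higman--Thompson groups. If $A$ works for $t$ at $w$, then it works for $t^{-1}$ at $t(w)$. If, in addition, $B$ works for $t'$ at $t(w)$, then $A+B$ works for $t't$ at $w$. Moreover, \eqref{eq:Prefix} gives $t(w\Omega_{A'})=t(w)\Omega_{A'}$ for all $A'\supseteq A$. Therefore $\Gamma$ is a group of homeomorphisms of $\Omega$.

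\begin{lemma}\label{l:Moves}
The group $\Gamma$ has the following properties.
\begin{enumerate}[(i)]
\item For all $u,v\in\Omega$ there is $t_{u,v}\in\Gamma$ with $t_{u,v}(u)=v$.
\item For every $A\in\cA$ there is $c_A\in\Gamma$ with $c_A(\Omega\setminus\Omega_A)\subseteq\Omega_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may suppose that $u\neq v$. Choose $A$ such that the clopen sets $u\Omega_A$ and $v\Omega_A$ are disjoint. Interchange $uz$ and $vz$ for all $z\in\Omega_A$, and fix all other words. This permutation belongs to $\Gamma$.

For (ii), let $P$ be the set of non-empty words whose last letter is not in $\Sigma_A$. Cutting a word after its last letter outside $\Sigma_A$, we see that
\[
\Omega\setminus\Omega_A=\bigsqcup_{p\in P}p\Omega_A .
\]
Since $|P|\le\cc=|H_A|$, there are pairwise distinct letters $s_p=(A,g_p)$, $p\in P$. The sets $s_p\Omega_A$ are pairwise disjoint subsets of $\Omega_A$. Let $c_A$ interchange $pz$ and $s_pz$ for all $p\in P$ and $z\in\Omega_A$, and fix all other words.

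We check \eqref{eq:Prefix}. If $w$ lies in some $p\Omega_A$ or $s_p\Omega_A$, then $A$ works at $w$. Any other non-empty word $w$ lies in $\Omega_A$ and does not begin with one of the letters $s_p$, so $c_A$ fixes $w\Omega_A$ pointwise. For $w=e$, take $B\supsetneq A$. No $s_p$ belongs to $\Sigma_B$, so $c_A$ fixes $\Omega_B$ pointwise.
\end{proof}

\section{The flows $X$ and $Y$}\label{sec:Flows}

\emph{In this section and the next, $T$ is the subgroup of $\Gamma$ generated by fixed elements $t_{u,v}$ and $c_A$ as in Lemma~\ref{l:Moves}.} Note that $|T|\le\cc$.

Let $Z=\Omega\times K$, and let $q:Z\to\Omega$ be the projection. The formula
\begin{equation}\label{eq:Action}
t(w,k)=\bigl(t(w),\,\theta_{t(w)}\theta_w^{-1}(k)\bigr)
\end{equation}
defines an action of $T$ on $Z$ for which $q$ is equivariant. If $t$, $w$ and $A$ satisfy \eqref{eq:Prefix}, then $\theta_{t(wz)}\theta_{wz}^{-1}=\theta_{t(w)}\theta_w^{-1}$ for $z\in\Omega_A$. Hence
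\begin{equation}\label{eq:Local}
t(wz,k)=\bigl(t(w)z,\,\theta_{t(w)}\theta_w^{-1}(k)\bigr)\qquad(z\in\Omega_A,\ k\in K),
\end{equation}
and so $T$ acts on $Z$ by homeomorphisms.

By a \emph{box} we mean a set $w\Omega_A\times V$, where $V\subseteq K$ is clopen and non-empty. The boxes form a base of $Z$. Since $K$ is compact, the map $q$ is both open and closed, so it sends clopen sets to clopen sets.

Let $\cB$ be the smallest $T$-invariant Boolean algebra of subsets of $Z$ which contains the boxes and is closed under $C\mapsto q^{-1}q(C)$. Its members are clopen, and $|\cB|\le\cc$. Put
\[
\cD=\{D\subseteq\Omega:q^{-1}(D)\in\cB\}.
\]
This is a $T$-invariant Boolean algebra of clopen subsets of $\Omega$. It contains the sets $w\Omega_A$ and the sets $q(C)$ with $C\in\cB$.

\begin{definition}
Let $X$ and $Y$ be the Stone spaces of ultrafilters of $\cB$ and $\cD$, respectively, with the induced actions of $T$. Define the extension $\pi:X\to Y$ by
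\[
\pi(x)=\{D\in\cD:q^{-1}(D)\in x\}.
\]
\end{definition}

We write $[C]\subseteq X$ and $[D]\subseteq Y$ for the clopen sets determined by $C\in\cB$ and $D\in\cD$. Identifying a point with the ultrafilter of sets which contain it, we regard $Z$ and $\Omega$ as dense invariant subspaces of $X$ and $Y$. Then $[C]\cap Z=C$, and $\pi$ extends $q$. We also identify $(w,k_1,\dots,k_n)\in\Omega\times K^n$ with the point $((w,k_1),\dots,(w,k_n))$ of $R^n_\pi$.

\begin{lemma}\label{l:Open}
The extension $\pi$ has the following properties.
\begin{enumerate}[(i)]
\item $\pi$ is open.
\item $\pi^{-1}(w)=\{w\}\times K$ for every $w\in\Omega$.
\item $\Omega\times K^n$ is dense in $R^n_\pi$ for every $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $\pi([C])=[q(C)]$ for $C\in\cB$. One inclusion holds because $C\subseteq q^{-1}q(C)$. Conversely, if $q(C)\in y$, then $C\cap q^{-1}(D)\neq\varnothing$ for every $D\in y$. These sets lie in an ultrafilter $x$, and then $x\in[C]$ and $\pi(x)=y$. This proves (i).

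Let $\pi(x)=w$. Then $x$ contains all the sets $w\Omega_A\times K$. The clopen sets $V\subseteq K$ with $\Omega\times V\in x$ form an ultrafilter, so they are the clopen neighbourhoods of a point $k\in K$. Thus $x$ contains a neighbourhood base of $(w,k)$, and $x=(w,k)$. This proves (ii).

For (iii), suppose that $[C_1]\times\dots\times[C_n]$ contains a point of $R^n_\pi$ lying over $y\in Y$. Then all the sets $q(C_i)$ belong to $y$, so they have a common point $w$. Choosing $k_i$ with $(w,k_i)\in C_i$, we obtain a point of $\Omega\times K^n$ in $[C_1]\times\dots\times[C_n]$.
\end{proof}

\begin{proposition}\label{prop:Minimal}
The flows $X$ and $Y$ are minimal.
\end{proposition}

\begin{proof}
It is enough to treat $X$. Every non-empty member of $\cB$ contains a box $C=w\Omega_A\times V$, so it suffices to cover $Z$ by finitely many translates of $C$. The corresponding translates of $[C]$ then cover $X$.

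By compactness there are translations $g_1,\dots,g_m$ of $K$ such that
\[
K=\bigcup_{i=1}^m g_i^{-1}\theta_w^{-1}(V).
\]
Put $s_i=(A,g_i)\in\Sigma_A$, and take $t_i\in T$ with $t_i(e)=ws_i$. By \eqref{eq:Local} there is $B\supseteq A$ such that
\[
t_i(z,k)=\bigl(ws_iz,\,\theta_wg_i(k)\bigr)\qquad(z\in\Omega_B,\ k\in K,\ 1\le i\le m).
\]
Since $ws_iz\in w\Omega_A$, we get $\Omega_B\times K\subseteq\bigcup_it_i^{-1}C$. On the other hand,
\[
Z=(\Omega_B\times K)\cup c_B^{-1}(\Omega_B\times K)
\]
by Lemma~\ref{l:Moves}(ii). Thus $2m$ translates of $C$ cover $Z$.
\end{proof}

\begin{proposition}\label{prop:Proximal}
Let $D,D'\in\cD$ with $D\neq\Omega$ and $D'\neq\varnothing$. Then $tD\subseteq D'$ for some $t\in T$. In particular, any two points of $Y$ are proximal.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:Moves}(i) there are $t_1,t_2\in T$ with $e\notin t_1D$ and $t_2(e)\in D'$. As $D$ and $D'$ are clopen, there is $A\in\cA$ with $t_1D\cap\Omega_A=\varnothing$ and $t_2\Omega_A\subseteq D'$. Then $t=t_2c_At_1$ is as required. Since $Y$ is infinite, any two of its points lie in a proper clopen subset. So they can be moved together into any non-empty open set, and are proximal.
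\end{proof}

\section{Failure of the structure theorem}\label{sec:Failure}

The next two propositions use the two properties of the groups $H_A$ that were described in the introduction.

\begin{proposition}\label{prop:Distal}
Every point of $Z$ is $\pi$-distal.
\end{proposition}

\begin{proof}
The set of $\pi$-distal points is invariant, and $\Omega$ is a single $T$-orbit. So, by Lemma~\ref{l:Open}(ii), it is enough to show that $x=(e,k)$ and $x'=(e,k+a)$ are not proximal when $a\neq0$.

Choose a coordinate $j$ with $a_j=1$, and put
\[
A=\{0,a\},\qquad V=\{l\in K:l_j=0\},\qquad C=\Omega_A\times V .
\]
Suppose that $x$ and $x'$ are proximal. The orbit closure of $(x,x')$ meets the diagonal, and so contains it, because $X$ is minimal. Hence there is $t\in T$ with $tx,tx'\in[C]\cap Z=C$. Write $z=t(e)$. By \eqref{eq:Action},
\[
tx=(z,\theta_z(k)),\qquad tx'=(z,\theta_z(k+a)).
\]
Thus $z\in\Omega_A$, and both $\theta_z(k)$ and $\theta_z(k+a)$ lie in $V$. But \eqref{eq:Theta} gives $\theta_z(k+a)=\theta_z(k)+a$, while $V\cap(V+a)=\varnothing$. This is a contradiction.
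\end{proof}

\begin{proposition}\label{prop:Mixing}
The extension $\pi$ is weakly mixing of all orders.
\end{proposition}

\begin{proof}
Let $O,O'\subseteq R^n_\pi$ be open and non-empty. By Lemma~\ref{l:Open}(iii) there are $u,v\in\Omega$, $A\in\cA$ and non-empty open sets $V_i,V_i'\subseteq K$ such that
\[
\{u\}\times V_1\times\dots\times V_n\subseteq O,\qquad
v\Omega_A\times V_1'\times\dots\times V_n'\subseteq O'.
\]
Apply Lemma~\ref{l:Centralizer} to the sets $\theta_u^{-1}(V_i)$ and $\theta_v^{-1}(V_i')$. We obtain $g\in H_A$ and $k_i\in V_i$ with $\theta_vg\theta_u^{-1}(k_i)\in V_i'$ for all $i$. Let $s=(A,g)$, and take $t\in T$ with $t(u)=vs$. Then
\[
t(u,k_i)=\bigl(vs,\,\theta_vg\theta_u^{-1}(k_i)\bigr)\in v\Omega_A\times V_i' .
\]
So $t$ maps the point $(u,k_1,\dots,k_n)$ of $O$ into $O'$.
\end{proof}

\begin{theorem}\label{t:Main}
Let $F$ be the free group of rank $\cc$. There is an extension $\pi:X\to Y$ of minimal $F$-flows, on totally disconnected compact Hausdorff spaces of weight at most $\cc$, with the following properties.
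\begin{enumerate}[(i)]
\item $\pi$ is point-distal. More precisely, over each point of a dense orbit of $Y$ the fibre is a Cantor set consisting of $\pi$-distal points.
\item $\pi$ is open and weakly mixing of all orders.
\item The flow $Y$ is proximal.
\item There is no extension of minimal flows $\rho:X'\to X$ such that $\pi\rho$ is strictly PI. In particular, $\pi$ is neither PI nor HPI.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ act on $X$ and $Y$ through an epimorphism $F\to T$. The flows are minimal by Proposition~\ref{prop:Minimal}. Items (i)--(iii) follow from Lemma~\ref{l:Open} and Propositions~\ref{prop:Proximal}, \ref{prop:Distal} and~\ref{prop:Mixing}.

The flow $R_\pi$ is transitive by (ii), and its almost periodic points are dense by Lemma~\ref{l:APpairs}. It is not minimal, since it properly contains the diagonal. So (iv) follows from Proposition~\ref{prop:Bronstein}, applied to $F$-flows with $L=R_\pi$.
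\end{proof}

By \cite{MN}, a point-distal extension of the one-point flow is a PI flow. The one-point flow cannot be replaced here by a proximal one.

\begin{corollary}
An open point-distal extension of a minimal proximal flow need not be a PI flow, nor a factor of one.
\end{corollary}

\begin{proof}
Take $X$ from Theorem~\ref{t:Main}, and apply Proposition~\ref{prop:Bronstein} to the map of $X$ onto a point, with $L=R_\pi\subseteq X\times X$.
\end{proof}

\begin{remark}
We do not know whether there is a counterexample with an amenable acting group, or whether ZFC alone gives one with an acting group of cardinality $\aleph_1$.
\end{remark}

\section{Extensions with a residual set of distal points}\label{sec:Residual}

\emph{In this section $T$ is again an arbitrary group.} The next lemma replaces the use of a dense orbit in the metric proofs. For distal flows it is due to Ellis \cite{E78}, and other previously known cases are collected in \cite[Remark 1.7]{D}.

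\begin{lemma}\label{l:Recursion}
Let $W$ be a transitive flow whose almost periodic points form a residual set. Then $W$ is minimal.
\end{lemma}

\begin{proof}
Call a family $\cF$ of open sets \emph{regular} if for every $U\in\cF$ there is $U'\in\cF$ with $\overline{U'}\subseteq U$. In this case $\bigcap\cF=\bigcap_{U\in\cF}\overline U$ is closed. Unions of regular families are regular. If $U$ is an open neighbourhood of $z$, then $U$ belongs to a countable regular family of neighbourhoods of $z$. Since the set of almost periodic points contains a non-empty $G_\delta$ set, there is a countable regular family $\cF_0$ such that $\bigcap\cF_0$ is non-empty and consists of almost periodic points.

We prove the following statement by induction on the infinite cardinal $\kappa$: \emph{for any non-empty open sets $U_\alpha$, $\alpha<\kappa$, there is a minimal subset of $W$ which meets all of them.} Applied to a list of all non-empty open sets, it gives the lemma.

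Let $\kappa=\aleph_0$. The sets $TU_\alpha$ are open and dense, so by Baire's theorem their intersection contains an almost periodic point. Its orbit closure is the required minimal set.

Let $\kappa>\aleph_0$. Starting from $\cF_0$, we construct an increasing sequence of regular families $\cF_\alpha$, $\alpha\le\kappa$, such that
\[
|\cF_\alpha|\le|\alpha|+\aleph_0,\qquad \bigcap\cF_\alpha\neq\varnothing,
\]
and $\cF_{\alpha+1}$ contains a translate of $U_\alpha$. At limit ordinals we take unions, and the intersection stays non-empty by compactness.

Suppose that $\cF_\alpha$ is given, where $\alpha<\kappa$. The finite intersections of its members are non-empty open sets, and there are fewer than $\kappa$ of them. By the induction hypothesis, some minimal set $M$ meets all of them and also meets $U_\alpha$. By compactness and regularity there is a point $z\in M\cap\bigcap\cF_\alpha$. Since $M$ is minimal, $z\in tU_\alpha$ for some $t\in T$. We obtain $\cF_{\alpha+1}$ by adding to $\cF_\alpha$ a countable regular family of neighbourhoods of $z$ which contains $tU_\alpha$.

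Any point of $\bigcap\cF_\kappa$ is almost periodic, and its orbit meets every $U_\alpha$. This completes the induction.
\end{proof}

\begin{proposition}\label{prop:Trivial}
Let $\varphi:X\to Y$ be an open weakly mixing extension of minimal flows whose $\varphi$-distal points are residual in $X$. Then $\varphi$ is an isomorphism.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:APpairs} and~\ref{l:Recursion}, the flow $R_\varphi$ is minimal. So it equals the diagonal.
\end{proof}

We need two classical results, neither of which assumes metrizability. In both, $\varphi:X\to Y$ is an extension of minimal flows.
\begin{enumerate}
\item[(S1)] (\cite{AG}; see also \cite{Sh}, \cite{dV}.) There are highly proximal extensions $\sigma:X^*\to X$ and $\tau:Y^*\to Y$, and an open extension $\varphi^*:X^*\to Y^*$, such that $\varphi\sigma=\tau\varphi^*$ and the map $(\sigma,\varphi^*):X^*\to X\times Y^*$ is injective.
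\item[(S2)] (\cite{V77}; see also \cite{dV}.) Suppose that the almost periodic points are dense in $R_\varphi$ and that $\varphi$ is not weakly mixing. Then $\varphi=\psi\chi$ for extensions $\chi:X\to Y'$ and $\psi:Y'\to Y$, where $\psi$ is equicontinuous and not injective.
\end{enumerate}
With Proposition~\ref{prop:Trivial} at hand, the tower can be built as in \cite{V70} and \cite{AG}.

\begin{theorem}\label{t:Residual}
Let $\pi:X\to Y$ be an extension of minimal flows of an arbitrary group. If the $\pi$-distal points form a residual subset of $X$, then $\pi$ is HPI.
\end{theorem}

\begin{proof}
By a \emph{stage} we mean a triple of extensions of minimal flows
\[
\rho':X'\to X,\qquad \pi':X'\to Y',\qquad \tau':Y'\to Y
\]
such that $\pi\rho'=\tau'\pi'$, the extension $\rho'$ is highly proximal, and $(\rho',\pi')$ is injective.

In any stage the $\pi'$-distal points are residual. Indeed, suppose that $\rho'(x)$ is $\pi$-distal and that $x'$ is proximal to $x$ with $\pi'(x')=\pi'(x)$. Then $\rho'(x')=\rho'(x)$, and hence $x'=x$. So the preimage under $\rho'$ of the set of $\pi$-distal points consists of $\pi'$-distal points, and this preimage is residual by Remark~\ref{r:HP}.

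We construct an inverse system of stages $(\rho_\alpha,\pi_\alpha,\tau_\alpha)$, with $\pi_\alpha:X_\alpha\to Y_\alpha$, starting from $(\operatorname{id}_X,\pi,\operatorname{id}_Y)$. At a limit ordinal $\alpha$ we take inverse limits. The result is a stage, since every non-empty open subset of $X_\alpha$ contains the preimage of a non-empty open subset of some earlier $X_\beta$.

Given the stage with index $\alpha$, apply (S1) to $\pi_\alpha$. We obtain highly proximal extensions $\sigma:X_\alpha^*\to X_\alpha$ and $\tau:Y_\alpha^*\to Y_\alpha$, and an open extension $\pi_\alpha^*:X_\alpha^*\to Y_\alpha^*$. The triple $(\rho_\alpha\sigma,\pi_\alpha^*,\tau_\alpha\tau)$ is again a stage. If $\pi_\alpha^*$ is an isomorphism, we stop. Otherwise it is not weakly mixing, by Proposition~\ref{prop:Trivial}. Then Lemma~\ref{l:APpairs} and (S2) give a factorization of $\pi_\alpha^*$ as
\[
X_\alpha^*\xrightarrow{\ \chi\ }Y_{\alpha+1}\xrightarrow{\ \psi\ }Y_\alpha^*,
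\]
where $\psi$ is equicontinuous and not injective. We put $X_{\alpha+1}=X_\alpha^*$ and take $(\rho_\alpha\sigma,\chi,\tau_\alpha\tau\psi)$ as the next stage.

The construction must stop. Choosing one point in each fibre of $\rho_\alpha$, we get a dense subset of $X_\alpha$. So $|X_\alpha|\le\lambda$ for all $\alpha$, where $\lambda$ is any infinite cardinal with $\lambda\ge2^{2^{|X|}}$. If the construction reached $\lambda^+$, the equivalence relations defined by the maps $X_{\lambda^+}\to Y_\alpha$, $\alpha<\lambda^+$, would form a strictly decreasing sequence of length $\lambda^+$ of subsets of a set with at most $\lambda$ elements. This is impossible.

Suppose that it stops at $\eta$. The flows $Y_0,Y_0^*,Y_1,Y_1^*,\dots,Y_\eta,Y_\eta^*$ form a tower of highly proximal and equicontinuous extensions, with inverse limits at limit ordinals. Its top $Y_\eta^*$ is isomorphic over $Y$ to $X_\eta^*$, which is a highly proximal extension of $X$. Hence $\pi$ is HPI.
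\end{proof}

\begin{corollary}
For the extension $\pi$ of Theorem~\ref{t:Main}, the set of $\pi$-distal points is dense but not residual. Thus ``residual'' cannot be replaced by ``dense'' in Theorem~\ref{t:Residual}.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AF} A.~V. Arhangel'ski\u{\i} and S.~P. Franklin.
Ordinal invariants for topological spaces.
\emph{Michigan Math. J.}, 15:313--320, 1968.

\bibitem{A} J.~Auslander.
\emph{Minimal Flows and Their Extensions}.
North-Holland Mathematics Studies 153, North-Holland, Amsterdam, 1988.

\bibitem{AG} J.~Auslander and S.~Glasner.
Distal and highly proximal extensions of minimal flows.
\emph{Indiana Univ. Math. J.}, 26:731--749, 1977.

\bibitem{B} I.~U. Bronstein.
A characteristic property of PD-extensions (in Russian).
\emph{Bul. Akad. \v{S}tiince RSS Moldoven.}, no.~3, 1977.

\bibitem{D} X.~Dai.
On M-dynamics and Li--Yorke chaos of extensions of minimal dynamics.
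arXiv:2301.05441, 2023.

\bibitem{E73} R.~Ellis.
The Veech structure theorem.
\emph{Trans. Amer. Math. Soc.}, 186:203--218, 1973.

\bibitem{E78} R.~Ellis.
The Furstenberg structure theorem.
\emph{Pacific J. Math.}, 76:345--349, 1978.

\bibitem{EGS} R.~Ellis, S.~Glasner and L.~Shapiro.
Proximal-isometric (PI) flows.
\emph{Adv. Math.}, 17:213--260, 1975.

\bibitem{F} H.~Furstenberg.
The structure of distal flows.
\emph{Amer. J. Math.}, 85:477--515, 1963.

\bibitem{G18} E.~Glasner.
The structure of tame minimal dynamical systems for general groups.
\emph{Invent. Math.}, 211:213--244, 2018.

\bibitem{MN} D.~C. McMahon and L.~J. Nachman.
An intrinsic characterization for PI flows.
\emph{Pacific J. Math.}, 89:391--403, 1980.

\bibitem{MW} D.~McMahon and T.-S. Wu.
Distal homomorphisms of nonmetric minimal flows.
\emph{Proc. Amer. Math. Soc.}, 82:283--287, 1981.

\bibitem{Sh} P.~S. Shoenfeld.
Highly proximal and generalized almost finite extensions of minimal sets.
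\emph{Pacific J. Math.}, 66:265--280, 1976.

\bibitem{V70} W.~A. Veech.
Point-distal flows.
\emph{Amer. J. Math.}, 92:205--242, 1970.

\bibitem{V77} W.~A. Veech.
Topological dynamics.
\emph{Bull. Amer. Math. Soc.}, 83:775--830, 1977.

\bibitem{dV} J.~de Vries.
\emph{Elements of Topological Dynamics}.
Mathematics and Its Applications 257, Kluwer, Dordrecht, 1993.

\bibitem{W85} J.~C.~S.~P. van der Woude.
Characterizations of (H)PI extensions.
\emph{Pacific J. Math.}, 120:453--467, 1985.

\bibitem{W86} J.~C.~S.~P. van der Woude.
\emph{Topological Dynamix}.
CWI Tract 22, Centrum voor Wiskunde en Informatica, Amsterdam, 1986.

\end{thebibliography}

\end{document}
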